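# The ascending chain condition for the largest poles of Igusa's local zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $-c$ be the largest real pole of the Igusa zeta function of a $p$-adic polynomial mapping in $n$ variables. We prove that the numbers $c$ satisfy the ascending chain condition if and only if $n\le 3$. In higher dimension the condition holds above $n-5/2$, while for $n\ge5$ every positive rational number up to $n-5/2$ occurs. The proof combines generic limits with a semistable reduction of plane germs.

## 1. Introduction

Let $K$ be a non-archimedean local field, with valuation ring $\mathcal O_K$, uniformizer $\pi$ and residue field of order $q$. Let $f=(f_1,\dots,f_m)\ne0$ be a tuple of polynomials in $K[x_1,\dots,x_n]$ with $f(0)=0$, and put $\|f\|=\max_l|f_l|$. To a compact open neighborhood $U$ of the origin one attaches the zeta function
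$$Z(f,U,s)=\int_U\|f(x)\|^s\,|dx|,\qquad \mathrm{Re}(s)>0 .$$
The *$K$-threshold* of $f$ is
$$c_K(f)=\sup\{s:\ \|f\|^{-s}\text{ is integrable near }0\}.$$
If $K$ has characteristic zero, then $Z(f,U,s)$ is rational in $q^{-s}$, and for small $U$ its largest real pole is $-c_K(f)$ ([5], [13]).

After a suitable finite extension of $K$, this number becomes the log canonical threshold $\mathrm{lct}(f)$. Log canonical thresholds in a fixed dimension satisfy the ascending chain condition (ACC): they contain no strictly increasing sequence. This was proved by de Fernex, Ein and Mustață for smooth varieties ([2]), and by Hacon, McKernan and Xu in general ([4]).

Over $K$ itself, only divisors having $K$-points contribute to the integral. Hence $c_K(f)$ may exceed $\mathrm{lct}(f)$, and these theorems do not decide the corresponding question for the poles of $Z(f,U,s)$. The closest earlier result is that of Collins ([1]), who proved the ACC for real analytic functions of two variables. The restriction to the largest pole matters: every rational number in $[-(n-1)/2,0)$ is a pole of some topological zeta function in $n$ variables ([9]).

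In this paper we answer the question for $p$-adic fields in every dimension. Let $T_n(K)$ be the set of $K$-thresholds of mappings in $n$ variables. Let $T_n$ be the union of the sets $T_n(K)$ over all $K$ of characteristic zero. Our main result reads as follows.

**Theorem 3.6.**

1. *If $n\le3$, then $T_n$ satisfies the ACC.*
2. *For every $n$, the set $T_n\cap(n-\frac52,\infty)$ satisfies the ACC.*
3. *Let $K$ have any characteristic. Then $T_4(K)$ contains every rational number in $(1,\frac32]$. For $n\ge5$, the set $T_n(K)$ contains every rational number in $(0,n-\frac52]$.*

Thus the constant $5/2$ is optimal for all $n\ge4$. The first two assertions are proved only in characteristic zero.

Their proof uses the generic limits of de Fernex and Mustață ([3], see also [8]) and Varchenko's adapted coordinates ([12]). The limit of a sequence of mappings need not be log canonical at the limit exponent, so the argument of [2] does not apply to it. We show instead that the valuations responsible for non-integrability concentrate along a formal curve or surface. Along it we construct a chart to which inversion of adjunction applies. The examples in the third assertion use the mechanism of Varchenko's counterexample to semicontinuity over $\mathbb R$ ([12]), namely a small deformation of an anisotropic quadratic form.

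We record two consequences.

**Corollary 3.7.** *Every rational number in $(0,\frac34]$ is the $K$-threshold of a single polynomial in four variables. If $K$ has characteristic zero, the $K$-thresholds of single polynomials in $n$ variables satisfy the ACC if and only if $n\le3$.*

For $f\ne0$ with coefficients in $\mathcal O_K$ and with a zero in $\mathcal O_K^n$, let $N_j(f)$ count the solutions of $f\equiv0 \bmod \pi^j$. Put $\delta(f)=\limsup_j j^{-1}\log_qN_j(f)$.

**Corollary 3.8.** *Let $K$ have characteristic zero and let $n\ge5$. The exponents $\delta(f)<5/2$ form a well-ordered set, and every rational number in $[5/2,n)$ is an exponent $\delta(f)$.*

## 2. Preliminaries

In this section all fields have characteristic zero. The value of a tuple under a valuation means the least value of its entries.

Take a log resolution of $(f_1,\dots,f_m)$ over $K$. At each $K$-point above the origin there are coordinates $y_1,\dots,y_n$ in which the ideal is generated by $\prod y_j^{N_j}$ and the Jacobian is a unit times $\prod y_j^{\nu_j-1}$. Then (see [13])
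$$c_K(f)=\min \nu_j/N_j, \tag{2.1}$$
where the minimum runs over all these points and all $j$.

**Lemma 2.1.** *Let $Y$ be a smooth $n$-dimensional $K$-variety, let $\Phi:Y\to\mathbb A^n$ be dominant, and let $y\in Y(K)$ satisfy $\Phi(y)=0$. Suppose that $\mathrm{Jac}\,\Phi$ is a unit times $\prod y_j^{\nu_j-1}$ in coordinates at $y$. If $w$ is the monomial valuation with weights $w_j\ge0$, then*
$$\sum\nu_jw_j\ge c_K(f)\,w(f\circ\Phi).$$

*Proof.* For $s<c_K(f)$ the function $\|f\circ\Phi\|^{-s}|\mathrm{Jac}\,\Phi|$ is integrable near $y$, because $\Phi$ is generically finite. Fix a small $\varepsilon_0$ and consider the polydisc $|y_j|\le\varepsilon_0\varepsilon^{w_j}$. On it $\|f\circ\Phi\|\ll\varepsilon^{w(f\circ\Phi)}$, and the integral of $|\mathrm{Jac}\,\Phi|$ is $\gg\varepsilon^{\sum\nu_jw_j}$. Now let $\varepsilon\to0$. ∎

**Lemma 2.2.** *Fix $n$ and $N$. As $K$ varies, the tuples that include all monomials of degree $N$ have only finitely many $K$-thresholds.*

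*Proof.* The ideals generated by these tuples form a family parametrized by an affine space over $\mathbb Q$. By Noetherian induction, this space is a finite union of locally closed subsets over each of which the family has a simultaneous log resolution. So finitely many pairs $(N_j,\nu_j)$ occur in (2.1). ∎

We write $A_Y(w)$ for the log discrepancy of a quasi-monomial valuation $w$ over a smooth variety $Y$ ([6]), and $A$ when $Y=\mathbb A^n$. We need two standard facts.

First, let $\Phi:Y\to\mathbb A^n$ be dominant and generically finite. Let $w$ be a valuation centered on $Y$ that extends a quasi-monomial valuation $v$. Then $w$ is quasi-monomial and
$$A(v)=A_Y(w)+w(\mathrm{Jac}\,\Phi). \tag{2.2}$$

Second, let $u_1,\dots,u_r$ be part of a coordinate system at $y\in Y$. Suppose that the restriction of a tuple $g$ to $\{u_1=\dots=u_r=0\}$ has log canonical threshold at least $c$ at $y$. Inversion of adjunction ([7]), applied $r$ times, gives
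$$A_Y(w)\ge\sum_a w(u_a)+c\,w(g) \tag{2.3}$$
for every quasi-monomial $w$ centered at $y$.

Now let $k$ be a field, and put $L=\bigcup_e k((u^{1/e}))$, with valuation $\mathrm{ord}$. A power series over $L$ is *convergent* if its coefficients lie in a single $k((u^{1/e}))$ and their orders are bounded below by a linear function of the degree. The inverse function theorem holds for convergent series. We write $\mathrm{ord}_w$ for the weighted order in the variables, for a vector of weights $w$.

**Proposition 2.3.** *Let $\varphi$ be a tuple of convergent series in two variables $x,y$, with $\varphi(0)=0$, and let $s>0$. Suppose that*
$$a+b\ge s\,\mathrm{ord}_{(a,b)}(\varphi\circ\theta) \tag{2.4}$$
*for all positive integers $a,b$ and all polynomial automorphisms $\theta$ over $L$ fixing the origin. Then there are such a $\theta$ and a rational power $\lambda$ of $u$ with the following property. The coefficients of $\lambda^{-1}\varphi\circ\theta$ have order $\ge0$, and its reduction is a tuple of polynomials with $\mathrm{lct}\ge s$. The orders of $\lambda$ and of the coefficients of $\theta$ can be taken arbitrarily large.*

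*Proof. Step 1: adapted coordinates.* Let $(d,d)$ be the point where the diagonal meets the boundary of the Newton polygon of $\varphi$. By (2.4), $d\le1/s$ in every system of polynomial coordinates. We claim that in suitable coordinates one of the following holds.

(A) The polygon has a vertex with both coordinates $\le1/s$.

(B) The point $(d,d)$ is interior to a compact edge. The part $\varphi^*$ of $\varphi$ on this edge has no common irreducible factor over $\overline L$ of multiplicity $>d$.

If $(d,d)$ is a vertex or lies on an unbounded edge, then (A) holds. Otherwise let $(a,b)$ be the coprime weights of the edge. We may assume $a\le b$. The entries of $\varphi^*$ have weighted degree $\delta=d(a+b)$, and $x$ and $y$ are common factors of multiplicity $<d$.

Suppose that $y^a-\gamma x^b$, with $\gamma\neq0$, is a common factor of multiplicity $\mu>d$. Then
$$a=1\quad\text{and}\quad\gamma\text{ belongs to the field of coefficients.} \tag{2.5}$$
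Indeed, $\mu ab\le d(a+b)$ forces $a=1$. A conjugate of $\gamma$ different from $\gamma$ would give $2\mu b\le d(1+b)$, which is impossible.

Substitute $y+\gamma x^b$ for $y$. The face of weight $(1,b)$ now lies above the diagonal and ends at the vertex $(\delta-b\mu,\mu)$, where $\delta-b\mu<d$. If $\mu\le1/s$, then (A) holds. If not, then
$$1/s\ge d\ge\frac{\mu b}{1+b}\ge(\lfloor1/s\rfloor+1)\frac b{1+b},$$
which bounds $b$ in terms of $s$. The next edge to meet the diagonal has a strictly larger ratio $b/a$. So the process stops, and the claim follows.

*Step 2: semistable reduction in case (B).* For $\rho\in\mathbb Q$ and $\gamma\in L$, with $\gamma=0$ if $a>1$, put
$$\psi(\gamma,\rho)=\rho-d^{-1}\,\mathrm{ord}\,\varphi^*(x,\gamma x^b+u^\rho y).$$
Here $\mathrm{ord}$ is the least order of a coefficient.

For fixed $\gamma$, the function $\psi$ is convex and piecewise linear, with finitely many break points, all rational. By (B), its slope is $\ge0$ near $+\infty$ and $\le0$ near $-\infty$. Hence it has a minimum.

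If $a=1$, finitely many $\gamma$ suffice to minimize $\psi$. To see this, factor a nonzero entry as $\varphi_l^*(1,y)=\kappa\prod(y-\tau)$. Its order after the substitution is
$$\mathrm{ord}\,\kappa+\sum_\tau\min(\mathrm{ord}(\gamma-\tau),\rho).$$
Each root $\tau$ has a best approximation $\gamma_\tau\in L$. It is $\tau$ itself if $\tau\in L$, and otherwise the Puiseux series of $\tau$ cut before its first coefficient outside $k$. Among the roots of all the entries, let $\tau$ be nearest to $\gamma$. Then $\gamma_\tau$ is at least as near as $\gamma$ to every root, so $\psi(\gamma_\tau,\rho)\le\psi(\gamma,\rho)$.

Choose $(\gamma,\rho)$ minimizing $\psi$ and make the corresponding substitution. Divide by a power $\lambda_0$ of $u$ so that $\varphi^*$ has order zero, and let $\overline\varphi$ be its reduction.

Let $e_-$ and $e_+$ be the least and the greatest exponent of $y$ in $\overline\varphi$. The right and left slopes of $\psi$ are $1-e_-/d$ and $1-e_+/d$, so $e_-\le d\le e_+$. Thus the common factors $y$ and $x$ of $\overline\varphi$ have multiplicity $\le d$. If $a=1$ and $\alpha\in k$, then $(\gamma+\alpha u^\rho,\rho)$ is also a minimizer, so the same bound holds for $y-\alpha x^b$. The argument for (2.5) gives this bound for all the remaining factors.

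It follows that $\mathrm{lct}(\overline\varphi)\ge1/d\ge s$. It is enough to check this over $\mathbb C$. Outside the origin, the ideal of $\overline\varphi$ defines disjoint smooth curves with multiplicities $\le d$. So for $t<1/d$ the function $\|\overline\varphi\|^{-2t}$ is integrable on a weighted annulus. The integrals over its contractions form a convergent geometric series, since $t\delta<a+b$.

*Step 3: contraction.* In case (A), choose positive integer weights $(a,b)$ that expose the vertex, and let $\delta$ be its weight. Normalize the initial part by a power $\lambda_0$ of $u$. Its reduction generates the ideal of a monomial with exponents $\le1/s$.

In both cases, substitute $(u^{Ma}x,u^{Mb}y)$ for $(x,y)$ and put $\lambda=\lambda_0u^{M\delta}$. For large $M$, convergence shows that all terms of weighted degree $>\delta$ reduce to zero. ∎

## 3. The ascending chain condition for the largest poles

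Until the end of Proposition 3.4 we fix a strictly increasing sequence $c_i=c_{K_i}(f^i)$ in $T_n$, with limit $c$. We may assume that each $f^i$ has $n$ entries. Indeed, $n$ general linear combinations of the entries generate an ideal with the same integral closure at the origin.

By (2.1), there is a monomial valuation $v_i$ at a $K_i$-point of a log resolution of $f^i$, lying above the origin, such that
$$A(v_i)<c_{i+1}\,v_i(f^i)<c\,v_i(f^i). \tag{3.1}$$
We take its weights positive and linearly independent over $\mathbb Q$, so that its residue field is $K_i$. After rescaling $v_i$ and permuting the variables, $\min_jv_i(x_j)=v_i(x_1)=1$.

We claim that $v_i(f^i)\to\infty$. If $v_i(f^i)\le N$, add the monomials of degree $N$ to $f^i$. By Lemma 2.1 the new tuple has $K_i$-threshold in $[c_i,c_{i+1})$. By Lemma 2.2, this happens for only finitely many $i$.

Fix a non-principal ultrafilter on the indices; "almost all $i$" refers to it. Let $k\subset H\subset\Omega$ be the ultraproducts of, respectively, the fields $K_i$, the henselizations of $(K_i(x),v_i)$, and their algebraic closures. The $v_i$ induce a valuation $v$ on $\Omega$, with values in the ultrapower of $\mathbb R$. The field $H$ is henselian with residue field $k$. The elements $x_1,\dots,x_n\in H$ are algebraically independent over $k$.

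Put $R=k[[X_1,\dots,X_n]]$. The coefficients of the $f^i$ define a tuple $f\in R^n$. For $g\in R$, let $g^{(N)}$ be the sum of its terms of degree $<N$. The standard parts of the values $v(g^{(N)}(x))$ have a limit $\hat v(g)\in[0,\infty]$, and $\hat v$ is a semivaluation on $R$. Its kernel is the prime ideal
$$\mathfrak p=\{g\in R:\ v(g^{(N)}(x))\ge N\text{ for all }N\}.$$
It contains the entries of $f$, and it does not contain $X_1$.

Let $h$ be the height of $\mathfrak p$, and put $r=n-h\ge1$. Let $j$ be the dimension of the span of the entries of $f$ in $\mathfrak pR_{\mathfrak p}/\mathfrak p^2R_{\mathfrak p}$. By the Jacobian criterion for power series rings ([10], §30), there are $g_1,\dots,g_h\in\mathfrak p$ that generate $\mathfrak pR_{\mathfrak p}$, and a splitting $X=(X',X'')$ into $r$ and $h$ variables, such that
$$\Delta=\det(\partial g/\partial X'')\notin\mathfrak p .$$

We shall use resolution of singularities in the following form. Let $E\subset\Omega$ be finitely generated over $k$, with residue field $k$, and take finitely many nonzero elements of its valuation ring $\mathcal O_E$. Then $E$ has a smooth affine model on which the center of $v$ is a $k$-point, and near that point the given elements are units times monomials in local coordinates. We call this a *monomial model* for these elements.

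**Lemma 3.1.** *Let $Y$ be a smooth $n$-dimensional $k$-variety and let $\Phi:Y\to\mathbb A^n$ be dominant. Let $D\subset Y$ be a prime divisor with a smooth $k$-point and with $\Phi(D)=0$. Then*
$$\mathrm{ord}_D(\mathrm{Jac}\,\Phi)+1\ge c\,\mathrm{ord}_D(f\circ\Phi).$$

*Proof.* Let $\beta\le\mathrm{ord}_D(f\circ\Phi)$ be an integer. This inequality involves only $f^{(\beta)}$. So for almost all $i$ we obtain corresponding data over $K_i$, with $\mathrm{ord}_D(f^i\circ\Phi)\ge\beta$. The $K_i$-points of $D$ are Zariski dense. Lemma 2.1 at a general one of them gives $\mathrm{ord}_D(\mathrm{Jac}\,\Phi)+1\ge c_i\beta$. Now pass to the limit. ∎

By an *arc* we mean an element $\sigma\in(uk[[u]])^n$ with $\sigma_1\ne0$. For such $\sigma$ put
$$f_\sigma(\xi)=f(\sigma+(0,\xi)),\qquad \xi=(\xi_2,\dots,\xi_n).$$
Let $\theta$ be a convergent change of the coordinates $\xi$ over $L$, with $\theta(0)=0$. For positive integer weights $w$ we have
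$$\sum w_a\ge c\,\mathrm{ord}_w(f_\sigma\circ\theta). \tag{3.2}$$

To prove this, replace $u$ by a root of $u$ so that $\theta$ is defined over $k((u))$. For large $M$, the entries of $\Phi=\sigma+(0,\theta(u^{Mw}\xi))$ lie in $uk[\xi][[u]]$. Along $u=0$ the Jacobian of $\Phi$ has order $M\sum w_a+O(1)$. For each integer $\delta\le\mathrm{ord}_w(f_\sigma\circ\theta)$, the order of $f\circ\Phi$ is at least $M\delta-O(1)$. Apply Lemma 3.1 to a high truncation of $\Phi$ in $u$, and let $M\to\infty$.

**Lemma 3.2.**

1. *For every $N$ there is $P=(x',P'')\in H^n$, algebraic over $k(x')$, with $v(x-P)\ge N$.*
2. *For every $b\in R\setminus\mathfrak p$ there is an arc on which $\mathfrak p$ vanishes and $b$ does not.*

*Proof.* (1) We have $v(g^{(M)}(x))\ge M$. The value at $x$ of the Jacobian of $g^{(M)}$ in the variables $X''$ stays bounded as $M\to\infty$. For large $M$, Hensel's lemma in $H$ gives a nonsingular zero of $g^{(M)}(x',\cdot)$ as close to $x''$ as required.

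(2) Choose $b'\notin\mathfrak p$ with $b'\mathfrak p\subset(g_1,\dots,g_h)$, and put $B=bb'\Delta X_1$. Take integers $C>\hat v(B)$ and $N>2C$. Choose a monomial model of $k(x)$ for the nonzero elements among
$$x_1,\qquad x_a/x_1,\qquad g_l^{(N)}(x)/x_1^N,\qquad x_1^C/B^{(N)}(x).$$
Take a formal $k$-curve through the center that lies in no coordinate hyperplane. Its image is an arc $\tau$. With $e=\mathrm{ord}\,\tau_1=\mathrm{ord}\,\tau$, we have
$$\mathrm{ord}\,g(\tau)\ge Ne,\qquad \mathrm{ord}\,B(\tau)\le Ce .$$
Hensel's lemma in $k[[u]]$ gives $\sigma$ with $g(\sigma)=0$ and $\mathrm{ord}(\sigma-\tau)>Ce$. Then $B(\sigma)\neq0$, and therefore $\mathfrak p$ vanishes on $\sigma$. ∎

These arcs give upper bounds for $c$. Choose generators of $\mathfrak pR_{\mathfrak p}$ whose first $j$ members are entries of $f$. By Lemma 3.2, there is an arc in $V(\mathfrak p)$ along which their differentials are independent and any prescribed denominators outside $\mathfrak p$ are nonzero.

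The differentials annihilate $d\sigma/du$, whose first entry is nonzero. They therefore remain independent on the slice $X_1=\sigma_1$, and we can complete the generators to coordinates on this slice.

Give weight $2M$ to the first $j$ generators, weight $M$ to the other $h-j$, and weight $1$ to the remaining coordinates. Then $f_\sigma$ has weighted order $\ge2M$. Letting $M\to\infty$ in (3.2), we obtain
$$c\le j+\frac{h-j}2=n-r-\frac{h-j}2. \tag{3.3}$$
In particular $h\ge1$. If $h=1$ and the entries of $f$ generate $\mathfrak p^\mu R_{\mathfrak p}$, the same argument gives
$$c\le1/\mu . \tag{3.4}$$

The next lemma describes the charts that are incompatible with (3.1).

**Lemma 3.3.** *There is no collection of data of the following kind:*

- *a field $E\subset\Omega$, finitely generated of transcendence degree $r$ over $k$, with residue field $k$;*
- *nonzero $z,\lambda\in\mathcal O_E$ and an integer $N$, with $v(z)>0$ and $v(\lambda)\le(N-1)v(z)$;*
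- *an $n$-tuple $\Phi$ of elements of $z\mathcal O_E[\xi_1,\dots,\xi_h]$;*

*such that*

(i) *$x=\Phi(\xi^0)$ for some $\xi^0\in\Omega^h$ with $v(\xi^0)>0$;*

(ii) *the coefficients of $\lambda^{-1}f^{(N)}\circ\Phi$ lie in $\mathcal O_E$, and its reduction has $\mathrm{lct}\ge c$ at the origin.*

*Proof.* Suppose that such data exist. Choose a monomial model $W$ of $E$ for $z$, $\lambda$, $z^{N-1}/\lambda$ and the nonzero coefficients of $\Phi/z$ and of $\lambda^{-1}f^{(N)}\circ\Phi$. Let $y$ be the center of $v$, with coordinates $u_1,\dots,u_r$. Then $\Phi$ is a morphism from $Y=W\times\mathbb A^h$ to $\mathbb A^n$. By (i), it is dominant and $k(Y)=E(\xi^0)$.

Write $\lambda$ as a unit times $\prod u_a^{\beta_a}$. Let $\kappa_a$ be the order of $\mathrm{Jac}\,\Phi$ along $D_a=\{u_a=0\}$. If $\beta_a>0$, then $z$ vanishes on $D_a$, so $\Phi(D_a)=0$. Moreover $\mathrm{ord}_{D_a}(f\circ\Phi)\ge\beta_a$. Lemma 3.1 gives
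$$\kappa_a+1\ge c\beta_a, \tag{3.5}$$
and this is trivially true if $\beta_a=0$.

These data involve finitely many coefficients. For almost all $i$ they therefore come from data over $K_i$ with the same properties. In particular, $v_i$ extends to a valuation $w$ centered at $(y,0)$.

The terms of $f^i$ of degree $\ge N$ pull back to multiples of $z^N$, hence to multiples of $\lambda z$. So $G=\lambda^{-1}f^i\circ\Phi$ is regular, and its restriction to $\{y\}\times\mathbb A^h$ has $\mathrm{lct}\ge c$. By (2.2), (2.3) and (3.5),
$$A(v_i)\ge\sum_a(\kappa_a+1)w(u_a)+c\,w(G)\ge c\,w(\lambda G)=c\,v_i(f^i).$$
This contradicts (3.1). ∎

**Proposition 3.4.** *Each of the following cases is impossible:*

(a) *$j=h$;*

(b) *$h=1$;*

(c) *$r=1$ and $h-j\le2$.*

*Proof.* In each case we construct the data of Lemma 3.3.

In cases (a) and (b) we choose a large integer $C$, and then a much larger integer $N$. We take $P$ as in Lemma 3.2, and put $E=k(P)$ and $z=P_1$. Thus $v(z)=v(P)=1$. A fixed derivative of $f_l^{(N)}$ has value $\ge N-O(1)$ at $P$ if the same derivative of $f_l$ lies in $\mathfrak p$. Otherwise its value at $P$ is bounded independently of $N$.

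*Case (a).* The matrix $\partial f/\partial X''$ has rank $h$ modulo $\mathfrak p$. Among the $h\times h$ submatrices of $(\partial f^{(N)}/\partial X'')(P)$, let $J$ be one whose determinant has the least value. This value is bounded independently of $N$. Put
$$\Phi=P+(0,z^CJ^{-1}\xi),\qquad\lambda=z^C.$$
Condition (i) holds because $v(x-P)\ge N>C$.

Expand $\lambda^{-1}f^{(N)}\circ\Phi$ in $\xi$. The constant terms have positive value. So do the coefficients of degree $\ge2$, when $C>2v(\det J)+1$. By Cramer's rule the linear coefficients are integral, and $h$ of the linear parts are $\xi_1,\dots,\xi_h$. Hence the reduction has threshold $h$, and $h\ge c$ by (3.3).

*Case (b).* Let $\mu$ be as in (3.4), and let $\partial$ be the derivative in the single variable $X''$. Then $\partial^af_l\in\mathfrak p$ for all $a<\mu$ and all $l$, while $\partial^\mu f_l\notin\mathfrak p$ for some $l$. Let $b$ have the least value among the elements $\partial^\mu f_l^{(N)}(P)$. Put
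$$\Phi=P+(0,z^C\xi),\qquad\lambda=bz^{C\mu}.$$
Condition (i) holds as before. If $C>v(b)$ and $N$ is large, then $\lambda^{-1}f^{(N)}\circ\Phi$ is integral and its reduction generates $(\xi^\mu)$. Its threshold is $1/\mu\ge c$.

*Case (c).* The normalization of $R/\mathfrak p$ is a complete discrete valuation ring. Its residue field is $k$, since Lemma 3.2 provides an arc in $V(\mathfrak p)$. Write this ring as $k[[u]]$, and let $\sigma$ be the image of $X$. On its fraction field, $\hat v$ is a positive multiple of $\mathrm{ord}$.

The linear parts of the entries of $f_\sigma$ generate a free $k[[u]]$-module of rank $j$. Choose entries $t_1,\dots,t_j$ whose linear parts form a basis of it. Complete them to convergent coordinates $(t,\eta)$, where $\eta$ consists of at most two variables. Every entry has the form
$$f_{\sigma,l}=\varphi_l(\eta)+\sum_a b_{la}(t,\eta)\,t_a,\qquad \varphi_l\in(\eta)^2,\quad b_{la}(0)\in k[[u]]. \tag{3.6}$$

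If $c\le j$, take $\lambda=u^M$ and $\theta(\eta)=u^M\eta$, with $M$ large.

Otherwise put $s=c-j>0$. Fix polynomial coordinates and weights for $\eta$. For an integer $\delta$ not exceeding the weighted order of $\varphi$, give weight $\delta$ to each $t_a$. Then (3.2) shows that the weights of $\eta$ have sum at least $s\delta$. In particular $\varphi\ne0$. If $\eta$ has two variables, (2.4) holds, and we take $\theta$ and $\lambda$ from Proposition 2.3. If it has one variable, then $\varphi$ has multiplicity $\le1/s$, and $\theta(\eta)=u^M\eta$ gives the same conclusion for a suitable $\lambda$.

In either case, substitute $(\lambda t,\theta(\eta))$ for $(t,\eta)$ in (3.6) and divide by $\lambda$. If $\lambda$ and $\theta$ have sufficiently large order, the result is integral. Its reduction generates the same ideal as $t_1,\dots,t_j$ together with the reduction of $\lambda^{-1}\varphi\circ\theta$. Thresholds of ideals in separate variables add, so this ideal has $\mathrm{lct}\ge c$.

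Replace $u$ by a suitable root of it, so that the old uniformizer is now $u^e$, and write $\xi$ for $(t,\eta)$. We have obtained a map
$$\Phi=\sigma+(0,\Psi(u,\xi))$$
with entries in $uk[\xi][[u]]$. It satisfies $\Psi(u,0)=0$, and its Jacobian is nonzero at $\xi=0$. Moreover $\lambda=u^\beta$, and $u^{-\beta}f\circ\Phi$ is integral, with a reduction of threshold $\ge c$. These properties persist when $f$ is replaced by $f^{(N)}$, with $N>\beta$, and $\Phi$ by its truncation $\Phi_M$ modulo $u^M$, with $M$ large.

It remains to verify (i). The image of the polynomial ring is dense in $R/\mathfrak p$. So the old uniformizer can be approximated arbitrarily well by a quotient $a/b$ of polynomials, with $b\notin\mathfrak p$. Choose $u_0\in\Omega$ with $u_0^e=a(x)/b(x)$.

For a sufficiently close approximation, the standard part $\rho>0$ of $v(u_0)$ is independent of $M$, and
$$v(x-\Phi_M(u_0,0))\ge M\rho-1 .$$
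The Jacobian of $\Phi_M$ at $(u_0,0)$ has value bounded independently of $M$. For large $M$, Hensel's lemma in $\Omega$ therefore gives $x=\Phi_M(u_1,\xi^0)$, with $v(u_1)>0$ and $v(\xi^0)>0$.

Since $x_1$ is a polynomial in $u_1$, the element $u_1$ is transcendental over $k$. The required data are $E=k(u_1)$, $z=u_1$, $\lambda=u_1^\beta$ and $\Phi_M(u_1,\xi)$. ∎

We turn to the examples. From now on $K$ may have any characteristic. Let $\mathrm N$ be the norm form of the unramified quadratic extension of $K$, written in an integral basis. The forms
$$Q_3=\mathrm N(x_1,x_2)+\pi x_3^2,\qquad Q_4=\mathrm N(x_1,x_2)+\pi\,\mathrm N(x_3,x_4)$$
are anisotropic.

**Lemma 3.5.** *Let $d\in\{3,4\}$ and $1\le a\le b$, with $a$ even if $d=3$. The mapping $F=(Q_d(x)-w^a,\,w^b)$, in $d+1$ variables, has*
$$c_K(F)=1+\frac{1+a(d-2)/2}{b}. \tag{3.7}$$

*Proof.* Let $\varepsilon\in|K^*|$ be small. Fix $w$ with $|w|^b\le\varepsilon$, and let $V(w)$ be the measure of the set $\{x:|Q_d(x)-w^a|\le\varepsilon\}$. By anisotropy, $|Q_d(x)|\asymp\|x\|^2$.

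If $|w|^a\le\varepsilon$, then $V(w)\asymp\varepsilon^{d/2}$.

If $|w|^a>\varepsilon$, rescale $x$ so that the target value has valuation $0$ or $1$. Only valuation $0$ occurs when $d=3$. The pair $(x_1,x_2)$, respectively $(x_3,x_4)$, must then be primitive. On primitive pairs, $\mathrm N$ is a submersion onto $\mathcal O_K^*$. Hence
$$V(w)\asymp\varepsilon|w|^{a(d/2-1)} .$$

Let $t$ be the right side of (3.7). Since $a\le b$, we have $t\le d/2+1/a$. Integration over $w$ therefore shows that the set $\{\|F\|\le\varepsilon\}$ has measure $\asymp\varepsilon^t$. These sets shrink to the origin, so $c_K(F)=t$. ∎

**Theorem 3.6.**

1. *If $n\le3$, then $T_n$ satisfies the ACC.*
2. *For every $n$, the set $T_n\cap(n-\frac52,\infty)$ satisfies the ACC.*
3. *Let $K$ have any characteristic. Then $T_4(K)$ contains every rational number in $(1,\frac32]$. For $n\ge5$, the set $T_n(K)$ contains every rational number in $(0,n-\frac52]$.*

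*Proof.* For the first two assertions, suppose that there is a strictly increasing sequence, and attach to it $c,r,h,j$ as above. Recall that $r,h\ge1$.

If $n\le3$, then either $h=1$, or $h=2$ and $r=1$. If $c>n-5/2$, then (3.3) gives $2r+(h-j)<5$. So either $r=1$ and $h-j\le2$, or $r=2$ and $j=h$. Proposition 3.4 excludes all these possibilities.

For the third assertion, let $\alpha\le\beta$ be positive integers, and take $a=2\alpha-1$, $b=2\beta$ and $d=4$ in Lemma 3.5. The threshold is $1+\alpha/\beta$. If $2\alpha\le\beta$, the choice $a=4\alpha-2$, $b=2\beta$ and $d=3$ gives the same threshold. We obtain all rational numbers in $(1,\frac32]$ in four variables, and all those in $(1,2]$ in five variables.

Adding an unused variable does not change the threshold. Adding a new variable as a new entry multiplies the measure of $\{\|F\|\le\varepsilon\}$ by $\varepsilon$, and so raises the threshold by one. For $n\ge5$, the examples in five variables thus give all rational numbers in $(1,n-3]$. The examples in four variables give those in $(n-3,n-\frac52]$.

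Finally, raising all entries to the power $e$ divides the threshold by $e$. The intervals $(1/e,2/e]$, for $e\ge2$, cover $(0,1]$. ∎

**Corollary 3.7.** *Every rational number in $(0,\frac34]$ is the $K$-threshold of a single polynomial in four variables. If $K$ has characteristic zero, the $K$-thresholds of single polynomials in $n$ variables satisfy the ACC if and only if $n\le3$.*

*Proof.* For $e\ge2$, let $G_e$ be an irreducible binary form of degree $e$ over $K$. It is anisotropic, so $|G_e(F)|\asymp\|F\|^e$ and $c_K(G_e\circ F)=c_K(F)/e$. With $d=3$ in Lemma 3.5, we obtain all rational numbers in $(\frac1e,\frac3{2e}]$. These intervals cover $(0,\frac34]$. The last assertion now follows from Theorem 3.6(1). ∎

**Corollary 3.8.** *Let $K$ have characteristic zero and let $n\ge5$. The exponents $\delta(f)<5/2$ form a well-ordered set, and every rational number in $[5/2,n)$ is an exponent $\delta(f)$.*

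*Proof.* The set $\{x\in\mathcal O_K^n:\|f(x)\|\le q^{-j}\}$ has measure $q^{-nj}N_j(f)$. Hence $n-\delta(f)$ is the supremum of the $s$ for which $\|f\|^{-s}$ is integrable on $\mathcal O_K^n$. By compactness and (2.1), it is the least of the $K$-thresholds of $f$ at its zeros in $\mathcal O_K^n$. So it belongs to $T_n$, and Theorem 3.6(2) gives the first assertion. The mappings constructed for Theorem 3.6(3) have integral coefficients and the same threshold at all their zeros. This gives the second assertion. ∎

**Example 3.9.** Let $p\equiv3 \bmod 4$. For $i\ge1$ put
$$F_i=(x^2+y^2+pz^2-w^{2i})^2+w^{4i+6}.$$
By Lemma 3.5, the largest real pole of the zeta function of $F_i$ over $\mathbb Q_p$ is $-c_i$, where
$$c_i=\frac{3i+4}{4i+6}.$$
The numbers $\frac7{10},\frac57,\frac{13}{18},\dots$ increase to $\frac34$. By contrast, the log canonical threshold of $F_i$ is at most $\frac12+\frac1{4i+6}$. This bound comes from the cone $x^2+y^2+pz^2=w=0$, whose only $p$-adic point is the origin.
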